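\documentclass[aps,prb,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr\,}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fm}{{\mathfrak m}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Dyson's Brownian Motion without the Harish--Chandra Formula:\\
       Exact Solution for Every Rational $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For Dyson index $\beta=2$, the Harish--Chandra formula reduces the level
correlations of a Gaussian random matrix in an external source to
integrals whose dimension does not depend on the matrix size. We
construct such integrals for every positive rational $\beta$. They give
all correlation functions, at equal or different times, for an arbitrary
source. We also prove that no formula of this kind exists for irrational
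$\beta$, not even for the level density. As an application, we obtain all
correlation functions of the crossover from Poisson statistics for
rational $\beta$. The derivation rests on a resolvent equation for Dunkl
operators.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Add a Gaussian random matrix of variance $t$ to a fixed matrix with
eigenvalues $s=(s_1,\ldots,s_N)$, the source. The eigenvalues $\lambda$
of the sum perform Dyson's Brownian motion~\cite{DYS}. Their joint
density is proportional to
\begin{equation}
\prod_{a<b}|\lambda_a-\lambda_b|^\beta\,
\exp\left(-\frac{\tr s^2+\tr\lambda^2}{2t}\right)
\int\exp\left(\frac{1}{t}\tr U^{-1}sU\lambda\right)d\mu(U) \ ,
\label{jpd}
\end{equation}
where $U$ is orthogonal, unitary or unitary symplectic for $\beta=1,2,4$.
The group integral is Gelfand's spherical function. Both this function
and the process are defined for all $\beta>0$~\cite{BF,ROS,GK1}.

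For $\beta=2$, the integral is given by the formula of
Harish--Chandra~\cite{HC} and Itzykson and Zuber~\cite{IZ}, and all
correlation functions can be worked out~\cite{GUH,BH,JOH}. The simplest
instance is the formula of Br\'ezin and Hikami,
\begin{equation}
\E\sum_{a=1}^N e^{\kappa\lambda_a(t)}
 =\frac{e^{t\kappa^2/2}}{\kappa t}\oint\frac{dx}{2\pi i}\,e^{\kappa x}
  \prod_{a=1}^N\frac{x+\kappa t-s_a}{x-s_a} \ .
\label{bh}
\end{equation}
Two features make such formulae useful. The number of integrations is
independent of $N$, and the source enters only through a product
$\prod_aR(s_a)$ with an elementary function $R$. They are the basis of
the exact description of the crossover from Poisson to unitary
statistics~\cite{GUH,KS} and of the infinite particle dynamics at
$\beta=2$~\cite{KT,AL}.

Guhr and Kohler~\cite{GK} extended the Harish--Chandra formula to the
unitary orthosymplectic supergroup. They stressed that, outside the
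unitary case, such integrals differ from the spherical functions in
Eq.~(\ref{jpd}). For the latter they developed recursions, in ordinary
space for all $\beta$~\cite{GK1} and in superspace for
$\beta=1,4$~\cite{GK2}. The missing Harish--Chandra formula is the
recognized obstacle to an analogue of Eq.~(\ref{bh}), see
Ref.~\onlinecite{BH2}. Desrosiers~\cite{DES} formulated the general
problem: to solve a $\beta$ model is to find integrals for its
correlation functions whose dimension does not depend on $N$.

There are several partial answers. For $\beta=1,2,4$ one can integrate
over matrix elements and use supermatrices~\cite{EFE,GUH}. By a method of
this kind, Datta and Kunz~\cite{DK} treated the orthogonal crossover. For
general $\beta$ with a source, there are dualities for products of
characteristic polynomials and, separately, for products of their inverse
powers~\cite{DES,DL1}. These do not give the correlation functions, which
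require ratios. Without a source, ratios were studied in
Ref.~\onlinecite{DL2}, the correlation functions are known for even
$\beta$~\cite{FOR}, and the dynamical two--point function in equilibrium
is known for rational $\beta$~\cite{HA,LPS}. A recent survey is
Ref.~\onlinecite{FOR2}.

Here we settle the problem for an arbitrary source: a formula with the
two features of Eq.~(\ref{bh}) exists if and only if $\beta$ is rational.
Section~\ref{sec2} contains the statements and the derivation of the
formula. The converse is proved in Sec.~\ref{sec3}. In Sec.~\ref{sec4} we
discuss the method and its origins. The estimates are collected in two
appendices.

\section{The dual integral and its derivation}
\label{sec2}

We fix the notation in Sec.~\ref{sec21}, define the dual integral in
Sec.~\ref{sec22} and state the results in Sec.~\ref{sec23}. In
Sec.~\ref{sec24} we derive a resolvent equation for a single step of the
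construction. It is iterated in Sec.~\ref{sec25}.

\subsection{Dyson's Brownian motion and Dunkl operators}
\label{sec21}

We write $\theta=\beta/2$. The process is the solution of
\begin{equation}
d\lambda_a=dB_a+\theta\sum_{b\ne a}\frac{dt}{\lambda_a-\lambda_b} \ ,
\qquad \lambda(0)=s \ ,
\label{dbm}
\end{equation}
with independent standard Brownian motions $B_a$. The ordered solution
exists and is unique for all $\theta>0$ and all real $s$~\cite{CL}. We
denote its expectation by $\E$. The norm $|\lambda(t)|$ is a Bessel
process and therefore has Gaussian tails.

The Dunkl operators~\cite{DUN,ROS} are
\begin{equation}
T_a=\frac{\partial}{\partial\lambda_a}
    +\theta\sum_{b\ne a}\frac{1-(ab)}{\lambda_a-\lambda_b} \ ,
\qquad \cL=\frac12\sum_{a=1}^NT_a^2 \ ,
\end{equation}
where $(ab)$ exchanges $\lambda_a$ and $\lambda_b$. They commute, and
$[\cL,\lambda_a]=T_a$. On symmetric polynomials, $\cL$ is the generator
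of the process~(\ref{dbm}), and the semigroup is the terminating series
$e^{t\cL}$. For fixed $t$, the operators
\begin{equation}
X_a(t)=e^{t\cL}\lambda_ae^{-t\cL}=\lambda_a+tT_a
\end{equation}
commute. For symmetric polynomials $h_\ell$ and times
$t_1\ge\cdots\ge t_n\ge0$, the Markov property gives
\begin{equation}
\E\prod_{\ell=1}^nh_\ell(\lambda(t_\ell))
 =\bigl[h_n(X(t_n))\cdots h_1(X(t_1))\,1\bigr](s) \ .
\label{mom}
\end{equation}
If $U\subset{\mathbb C}$ is open and convex, the $T_a$ also act on
holomorphic functions on $U^N$. This action is continuous for locally
uniform convergence, because each difference quotient is an average of a
derivative along a segment. Polynomials are dense, so the commutation
relations persist.

\subsection{The dual integral}
\label{sec22}

For $\kappa>0$, let $\gamma_\kappa$ be the gamma distribution
$w^{\kappa-1}e^{-w}dw/\Gamma(\kappa)$. For $\kappa\le0$, let it be the
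complex measure
\begin{equation}
\int\varphi(w)\,d\gamma_\kappa(w)=\frac{\Gamma(1-\kappa)}{2\pi i}
 \int\varphi(-\zeta)\,\zeta^{\kappa-1}e^{\zeta}\,d\zeta \ ,
\end{equation}
where $\zeta$ comes from $-\infty$, goes counterclockwise around the unit
circle and returns. By Hankel's formula, the $j$th moment is
$\kappa(\kappa+1)\cdots(\kappa+j-1)$ in both cases. For polynomials
$\varphi$ we thus have
\begin{equation}
\int w\varphi\,d\gamma_\kappa=\int(\kappa\varphi+w\varphi')\,d\gamma_\kappa \ ,
\qquad{\rm and\ moreover}\qquad
\int e^{|w|/2}\,|d\gamma_\kappa|<\infty \ .
\label{gam}
\end{equation}
The measure $\gamma_{-1}$ maps $\varphi$ to $\varphi(0)-\varphi'(0)$. It
acts like the Gaussian integral over a pair of Grassmann variables.

We build a finite list of points $z_j\in{\mathbb C}$ with real exponents
$\mu_j$ in $n$ steps, starting from the empty list. A step is specified
by an energy $y\in{\mathbb C}$, a time $t\ge0$ and a charge
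$m\in\{1,-\theta\}$. We put $c=\theta t/m$ and fix a square root $\sigma$
of $-c$. Suppose the current list is $(z_j,\mu_j)$, $j=1,\ldots,d$. We
take a standard normal variable $g$ and variables $w_j$ with the measures
$\gamma_{m\mu_j/\theta}$, and form the rational function
\begin{equation}
r(u)=y-u+\sigma g+c\sum_{j=1}^d\frac{w_j}{z_j-u}
    =\frac{\prod_{l=0}^d(z_l'-u)}{\prod_{j=1}^d(z_j-u)} \ .
\label{r}
\end{equation}
The new list consists of the old points $z_j$ with exponents $\mu_j-m$
and the roots $z_l'$ with exponent $m$. Entries with exponent zero are
dropped. In other words, a step multiplies $\prod_j(z_j-u)^{\mu_j}$ by
$r(u)^m$.

The quantities of step $\ell$ carry the index $\ell$. The exponents
depend only on the charges, so all the $g$'s and $w$'s together carry a
fixed product measure. We write $\langle\cdots\rangle$ for the integral
with respect to it. A bar denotes the uniform average over the orderings
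of the new roots at every step. The construction involves neither $N$ nor
$s$.

\subsection{Statement of the results}
\label{sec23}

Let $\beta=2p/q$ with positive integers $p$ and $q$, and let
$\tau_1,\ldots,\tau_k\ge0$ be given times. To each $i=1,\ldots,k$ we
assign a group of $q$ steps of charge $-\theta$ and $p$ steps of charge
$1$. The total charge of the group is zero. All its steps have the time
$\tau_i$ and the energy $x_i$, except that one step of charge $1$ has the
energy $x_i+\eta_i$. We perform the $n=k(p+q)$ steps in any order in
which the times do not increase, and set
\begin{equation}
R(u)=\prod_{\ell=1}^nr_\ell(u)^{m_\ell}
    =\prod_{\ell=1}^n\left(\frac{r_\ell(u)}{x_{i(\ell)}-u}\right)^{m_\ell} \ .
\label{R}
\end{equation}
Here $i(\ell)$ is the group of step $\ell$. The second expression, with
principal powers, fixes the branch.

\begin{theorem}
\label{thm1}
Let $\beta=2p/q$. For every $N$, every $s\in{\mathbb R}^N$ and all entire
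functions $f_1,\ldots,f_k$ of exponential type,
\begin{equation}
\E\prod_{i=1}^k\sum_{a=1}^Nf_i(\lambda_a(\tau_i))
 =\frac{\partial^k}{\partial\eta_1\cdots\partial\eta_k}\bigg|_{\eta=0}
  \left\langle\oint\prod_{i=1}^k\frac{f_i(x_i)\,dx_i}{2\pi i}\
  \overline{\prod_{a=1}^NR(s_a)}\right\rangle \ .
\label{main}
\end{equation}
The contours are circles, large enough for the given values of the $g$'s
and $w$'s. The integral $\langle\cdots\rangle$ converges absolutely for
$|\eta_i|\le1$.
\end{theorem}

Exponential test functions give the Fourier transforms of all correlation
functions. The bracket has fewer than $2^n$ integration variables. If the
times are equal and the steps of charge $-\theta$ are performed first, it
has $(kq+1)(kq+kp(kp+1))/2$ of them.

For example, take $\beta=1$ and $k=1$. The two steps of charge $-1/2$
produce the eigenvalues $z_1,z_2$ of a $2\times2$ matrix from the
Gaussian orthogonal ensemble, shifted by $x$. The last step gives
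\begin{equation}
R(u)=\frac{1}{\sqrt{(z_1-u)(z_2-u)}}
 \left(x+\eta-u+i\sqrt{\frac t2}\,g
       +\frac t2\sum_{j=1}^2\frac{w_j}{z_j-u}\right) \ ,
\end{equation}
where $w_1$ and $w_2$ have the measure $\gamma_{-1}$. For $s=0$ and
$f(x)=x^2$, Eq.~(\ref{main}) yields the correct value $tN(N+1)/2$.

To state the converse, we say what a formula of this kind is. Fix $t>0$.
A {\it finite dual representation} of the level density consists of a set
${\mathcal R}$ of power series
\begin{equation}
R(u)=R(0)\exp\sum_{j\ge1}\phi_ju^j \ ,\qquad R(0)\ne0 \ ,
\label{phi}
\end{equation}
and of linear functionals $\Lambda_1,\Lambda_2,\ldots$ acting on
functions of $R\in{\mathcal R}$. Both are independent of $N$ and $s$, and
we require two properties.
\begin{enumerate}
\item[(i)] For all $n$ and $N$, we have
$\E\sum_a\lambda_a(t)^n=\Lambda_n\bigl(\prod_aR(s_a)\bigr)$, coefficient
by coefficient in $s$.
\item[(ii)] Some nonzero polynomial in finitely many of the $\phi_j$
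vanishes on ${\mathcal R}$.
\end{enumerate}
Condition~(ii) expresses finite dimensionality. It holds whenever the
$\phi_j$ are algebraic functions of finitely many integration variables.
In particular, it holds if $R(u)=C\prod_{j=1}^D(z_j-u)^{\mu_j}$ with
fixed $D$ and arbitrary $C,z_j,\mu_j$, as in Eqs.~(\ref{bh})
and~(\ref{main}). The weights and the domains of integration are not
restricted.

\begin{theorem}
\label{thm2}
Let $\beta>0$. The level density has a finite dual representation if and
only if $\beta$ is rational.
\end{theorem}

The product form allows us to average over a source with independent
levels. Let $\rho$ be a H\"older continuous probability density on
${\mathbb R}$ with compact support, and let $s_a=N\varepsilon_a$, where
the $\varepsilon_a$ are independent with density $\rho$. For $t$ of order
one, this is the model of Rosenzweig and Porter~\cite{RP} in its
crossover regime. We put $v=-{\rm PV}\!\int\rho(\varepsilon)\,
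d\varepsilon/\varepsilon$. For $L\ge1$ we also define
\begin{equation}
\delta_\ell=|\sigma_\ell g_\ell|+\frac{|c_\ell|}{L}\sum_j|w_{\ell j}| \ ,
\qquad H_\ell=nL+2(\delta_1+\cdots+\delta_\ell) \ .
\label{H}
\end{equation}

\begin{theorem}
\label{thm3}
Let $\beta=2p/q$, and let the $f_i$ be entire with
$|f_i(x)|\le Ce^{\kappa|{\rm Im}\,x|}/(1+|x|^2)$ for some $C$ and
$\kappa$. With $\E$ including the average over the source,
\begin{multline}
\lim_{N\to\infty}\E\prod_{i=1}^k\sum_{a=1}^N
 f_i\bigl(\lambda_a(\tau_i)-\theta v\tau_i\bigr)\\
 =\frac{\partial^k}{\partial\eta_1\cdots\partial\eta_k}\bigg|_{\eta=0}
  \left\langle\int_{{\mathcal C}^k}\prod_{i=1}^k\frac{f_i(x_i)\,dx_i}{2\pi i}\
  \overline{\exp\left(\rho(0)\,{\rm PV}\!\int_{-\infty}^\infty(R(u)-1)\,du\right)}
  \right\rangle \ .
\label{cross}
\end{multline}
Here ${\mathcal C}$ is the positively oriented boundary of the strip
$|{\rm Im}\,x|<H_n+2$, and $L$ is any sufficiently large constant. The
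principal value is taken at infinity. All other integrals converge
absolutely.
\end{theorem}

The test functions include a majorant of $1/(1+x^2)$ on the real axis and
a dense subspace of the Schwartz functions. As the correlation measures
are positive, they therefore converge vaguely, and Eq.~(\ref{cross})
determines the limits. These depend on $\rho$ only through $\rho(0)$.

\subsection{Resolvent equation}
\label{sec24}

In this section, $\beta>0$ is arbitrary. We show that a single step
realizes a power of the characteristic polynomial of the operators
$X_a=X_a(t)$.

\begin{lemma}
\label{lem1}
Let $U$ be convex and open, let $z_j\notin U$, and let
$F(\lambda)=\prod_a\prod_j(z_j-\lambda_a)^{\mu_j}$ on $U^N$, with
arbitrary real exponents. For $m\in\{1,-\theta\}$ and $r$ as in
Eq.~(\ref{r}),
\begin{equation}
\left\langle F(\lambda)\prod_{a=1}^N\left(\frac{r(\lambda_a)}{y}\right)^m\right\rangle
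 =\prod_{a=1}^N\left(1-\frac{X_a}{y}\right)^mF(\lambda)
\label{one}
\end{equation}
as formal series in $1/y$. The bracket refers to the variables of this
step only.
\end{lemma}

{\it Proof.} All coefficients are polynomials in $g$ and the $w_j$. We
abbreviate $r_a=r(\lambda_a)$ and put
\begin{equation}
S=F\prod_b(r_b/y)^m \ ,\qquad \Psi=\langle S\rangle \ ,\qquad
\Psi_a=\langle S/r_a\rangle \ .
\end{equation}
The divided differences of $r$ are
\begin{equation}
r_{ab}=\frac{r_a-r_b}{\lambda_a-\lambda_b}
      =-1+c\sum_j\frac{w_j}{(z_j-\lambda_a)(z_j-\lambda_b)} \ ,
\end{equation}
and the last expression gives $r_{aa}=r'(\lambda_a)$ for $b=a$. Since $S$
is symmetric,
\begin{equation}
T_a\Psi_a=\left\langle\frac{S}{r_a}\left(-\sum_j\frac{\mu_j}{z_j-\lambda_a}
 -\theta\sum_{b\ne a}\frac{r_{ab}}{r_b}+(m-1)\frac{r_{aa}}{r_a}\right)\right\rangle \ .
\label{A}
\end{equation}
On the other hand, we may integrate by parts in $g$ and, by
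Eq.~(\ref{gam}), in the $w_j$. This gives
\begin{align}
\Psi-(y-\lambda_a)\Psi_a
 &=\left\langle\frac{S}{r_a}\left(\sigma g
      +c\sum_j\frac{w_j}{z_j-\lambda_a}\right)\right\rangle\nonumber\\
 &=\left\langle\frac{S}{r_a}\left(\sum_j\frac{c\,m\mu_j/\theta}{z_j-\lambda_a}
      +\sum_b\frac{m-\delta_{ab}}{r_b}
       \Bigl(\sigma^2+\sum_j\frac{c^2w_j}{(z_j-\lambda_a)(z_j-\lambda_b)}\Bigr)
      \right)\right\rangle\nonumber\\
 &=t\left\langle\frac{S}{r_a}\left(\sum_j\frac{\mu_j}{z_j-\lambda_a}
      +\theta\sum_{b\ne a}\frac{r_{ab}}{r_b}
      +\frac{\theta(m-1)}{m}\,\frac{r_{aa}}{r_a}\right)\right\rangle \ ,
\label{B}
\end{align}
where we used $\sigma^2=-c$ and $cm=\theta t$. Adding $t$ times
Eq.~(\ref{A}), we obtain
\begin{equation}
\Psi-(y-X_a)\Psi_a=\frac{t\,(m-1)(m+\theta)}{m}
 \left\langle\frac{S\,r_{aa}}{r_a^2}\right\rangle=0 \ .
\label{res}
\end{equation}
This is the resolvent equation. It explains the choice of the two
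charges. Its solution is $\Psi_a=\sum_{j\ge0}y^{-j-1}X_a^j\Psi$.
Differentiating the definition of $\Psi$, we find
\begin{equation}
\frac{\partial\Psi}{\partial y}=m\sum_a\left(\Psi_a-\frac{\Psi}{y}\right)
 =m\sum_{j\ge1}y^{-j-1}\sum_aX_a^j\,\Psi \ .
\end{equation}
Together with $\Psi=F+O(1/y)$, this determines the coefficients of $\Psi$
recursively. Since the $X_a$ commute, the right--hand side of
Eq.~(\ref{one}) satisfies the same two conditions. \hfill$\Box$

\subsection{Solution by iteration}
\label{sec25}

We still allow any $\beta>0$. Consider $n$ steps with arbitrary charges
$m_\ell\in\{1,-\theta\}$, independent energies $y_\ell$ and times
$t_1\ge\cdots\ge t_n\ge0$. Let $I$ be a compact real interval containing
$0$ and all $s_a$, and let $U$ be the set of complex points at distance
less than $L$ from $I$. For $\lambda\in U^N$ we set
\begin{equation}
\Phi_\ell(y;\lambda)=\overline{\prod_{i=1}^\ell\prod_{a=1}^N
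 \left(\frac{r_i(\lambda_a)}{y_i}\right)^{m_i}} \ .
\label{Phi}
\end{equation}
In Appendix~\ref{appA} we show that $\Phi_\ell$ is holomorphic as long as
all $y_i$ have distance greater than $H_\ell$ from $I$, and that it has
an expansion
\begin{equation}
\Phi_\ell=\sum_{\nu\in{\mathbb N}^\ell}\Phi_{\ell,\nu}(\lambda)\,y^{-\nu} \ ,
\qquad |\Phi_{\ell,\nu}(\lambda)|\le C\,\bigl(2H_\ell+2|I|\bigr)^{|\nu|} \ .
\label{cau}
\end{equation}
Here $0\in{\mathbb N}$, $|\nu|=\sum_i\nu_i$, and $C$ does not depend on
the $g$'s and $w$'s. We define symmetric polynomials $Q_j^{(m)}$ by
$\prod_a(1-\lambda_a/y)^m=\sum_jQ^{(m)}_j(\lambda)y^{-j}$.

\begin{proposition}
\label{prop1}
Let $\beta>0$, and let $\alpha_\nu$, $\nu\in{\mathbb N}^n$, be numbers
with $|\alpha_\nu|\le CA^{|\nu|}/|\nu|!$ for some $C$ and $A$. Then
\begin{equation}
\E\sum_\nu\alpha_\nu\prod_{\ell=1}^nQ^{(m_\ell)}_{\nu_\ell}(\lambda(t_\ell))
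 =\left\langle\sum_\nu\alpha_\nu\Phi_{n,\nu}(s)\right\rangle \ ,
\label{ratio}
\end{equation}
and both sides converge absolutely.
\end{proposition}

{\it Proof.} Fix the orderings and the variables of the first $\ell-1$
steps. The product of the factors with $i<\ell$ in Eq.~(\ref{Phi}) is
then a constant multiple of a function $F$ as in Lemma~\ref{lem1}. Hence,
integrating the coefficient of $y_\ell^{-\nu_\ell}$ in $\Phi_\ell$ over
the variables of step $\ell$ gives
$Q^{(m_\ell)}_{\nu_\ell}(X(t_\ell))\Phi_{\ell-1}$. That coefficient is a
polynomial of degree at most $\nu_\ell$ in these variables, so the
integration commutes with the expansion in the earlier energies. By the
bound~(\ref{cau}), the Dunkl operators commute with the integrals over
the earlier variables. Induction on $\ell$ yields
\begin{equation}
\langle\Phi_{n,\nu}\rangle
 =Q^{(m_n)}_{\nu_n}(X(t_n))\cdots Q^{(m_1)}_{\nu_1}(X(t_1))\,1 \ .
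\end{equation}
In view of Eq.~(\ref{mom}), this is Eq.~(\ref{ratio}) term by term.

There are at most $n^j$ indices with $|\nu|=j$. The sum of the absolute
values on the right--hand side is thus at most $C\exp(2nA(H_n+|I|))$. The
coefficients $\Phi_{n,\nu}(s)$ do not depend on $L$, and we may choose
$L\ge8nA\max_\ell|c_\ell|$. The majorant is then integrable by
Eqs.~(\ref{gam}) and~(\ref{H}). On the left--hand side, Cauchy's estimate
gives the majorant $C\exp(2nA\max_\ell|\lambda(t_\ell)|)$, which has a
finite expectation. \hfill$\Box$

{\it Proof of Theorem~\ref{thm1}.} Take the steps of Sec.~\ref{sec23},
express the energies $y_\ell$ through the $x_i$ and $\eta_i$, and choose
\begin{equation}
\alpha_\nu=\oint\prod_{i=1}^k\frac{f_i(x_i)\,dx_i}{2\pi i}
 \left(1+\frac{\eta_i}{x_i}\right)^N\ \prod_{\ell=1}^ny_\ell^{-\nu_\ell} \ .
\label{alpha}
\end{equation}
Let $j$ be the sum of the $\nu_\ell$ in group $i$, and let
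$|f_i(x)|\le Ce^{\kappa|x|}$. On the circle $|x_i|=j+3$, the $i$th
integral is seen to be at most $C(j+3)e^{\kappa(j+3)}(j+2)^{-j}$. Thus
the $\alpha_\nu$ satisfy the hypothesis of Proposition~\ref{prop1},
uniformly for $|\eta_i|\le1$. On large circles, we can sum both series in
Eq.~(\ref{ratio}) under the contour integrals. Every group has total
charge zero, and the result is
\begin{equation}
Z(\eta):=\E\prod_{i=1}^k\oint\frac{f_i(x)\,dx}{2\pi i}
 \prod_{a=1}^N\left(1+\frac{\eta_i}{x-\lambda_a(\tau_i)}\right)
 =\left\langle\oint\prod_{i=1}^k\frac{f_i(x_i)\,dx_i}{2\pi i}\
  \overline{\prod_{a=1}^NR(s_a)}\right\rangle \ .
\label{Z}
\end{equation}
The left--hand side is a polynomial in $\eta$. By the residue theorem,
its coefficient of $\eta_1\cdots\eta_k$ is the left--hand side of
Eq.~(\ref{main}). \hfill$\Box$

Theorem~\ref{thm3} follows from Eq.~(\ref{Z}) by an estimate which is
uniform in $N$. It is given in Appendix~\ref{appB}.

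\section{Necessity of a rational Dyson index}
\label{sec3}

We prove Theorem~\ref{thm2}. For rational $\beta$, Eq.~(\ref{main}) with
$k=1$ and $f(x)=x^n$ is a finite dual representation. Indeed, for small
$s$ we may take $I=[-1,1]$. The contours are then independent of $N$ and
$s$, and the bound~(\ref{cau}) permits the expansion in $s$ under the
integrals.

Now suppose that a finite dual representation exists. By scaling, we may
assume $t=1$. In Sec.~\ref{sec31} we convert condition~(ii) into an
identity for a Gaussian ensemble whose size tends to zero. In
Sec.~\ref{sec32} we show that this identity forces $\theta$ to be
rational.

\subsection{An identity at size zero}
\label{sec31}

The operator $\cL$ acts on polynomials in the power sums
$\pi_j=\sum_as_a^j$, $j\ge1$, with coefficients which are polynomials in
$N$. Hence
\begin{equation}
\E\sum_a\lambda_a(1)^n=e^{\cL}\pi_n=M_n(N,\pi)
\end{equation}
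is a polynomial in $N$ and the $\pi_j$. By Eq.~(\ref{phi}),
$\prod_aR(s_a)=R(0)^N\exp\sum_j\phi_j\pi_j$. Monomials in the $\pi_j$ of
degree at most $N$ in $s$ are linearly independent. For any polynomial
$Q$ and all large $N$, condition~(i) therefore implies
\begin{equation}
Q(\partial/\partial\pi)M_n(N,\pi)\big|_{\pi=0}
 =\Lambda_n\bigl(R(0)^NQ(\phi)\bigr) \ .
\label{Q}
\end{equation}
Let $W$ be the polynomial of condition~(ii). After multiplying it by
$\phi_1$, we may assume that it has no constant term. We take $Q=WV$,
where $V$ is any polynomial without constant term. The left--hand side of
Eq.~(\ref{Q}) then vanishes for large $N$. Being a polynomial, it
vanishes also at $N=0$.

We need the duality for inverse powers~\cite{DES} in a formal version,
which is quickly derived. Take $K$ further variables $x_j$ and put
$d_{aj}=y+x_j-\lambda_a$ and $\Pi=\prod_{a,j}(d_{aj}/y)^{-\theta}$.
Direct differentiation gives
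\begin{equation}
\frac{2\cL_\lambda\Pi}{\Pi}
 =\sum_{a,j}\frac{\theta(\theta+1)}{d_{aj}^2}
 +\sum_a\sum_{i\ne j}\frac{\theta^2}{d_{ai}d_{aj}}
 +\sum_j\sum_{a\ne b}\frac{\theta^2}{d_{aj}d_{bj}}
 =\frac{2\cL_x\Pi}{\Pi} \ .
\end{equation}
Thus $e^{\cL_\lambda}\Pi=e^{\cL_x}\Pi$ in every order of $1/y$. Let
$\E_K$ denote the average over the Gaussian $\beta$ ensemble of size $K$,
that is, $\E_Kh=(e^{\cL_x}h)(0)$. Setting $x=0$ and $\lambda=s$, we get
\begin{equation}
\E\prod_{a=1}^N\left(1-\frac{\lambda_a(1)}{y}\right)^{-\theta K}
 =\E_K\prod_{j=1}^K\left(1+\frac{x_j}{y}\right)^{-\theta N}
  \exp\sum_{l\ge1}\pi_l\,\omega_l \ ,
\qquad \omega_l=\frac{\theta}{l}\sum_{j=1}^K\frac{1}{(y+x_j)^l} \ .
\label{dual}
\end{equation}
In every order of $1/y$, both sides are polynomials in $K$, $N$ and the
$\pi_l$, so they agree identically in these variables. The derivative of
the left--hand side at $K=0$ is $\theta\sum_nM_ny^{-n}/n$. We apply
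$Q(\partial/\partial\pi)$ and set $\pi=0$ and $N=0$. This yields
\begin{equation}
\frac{\partial}{\partial K}\bigg|_{K=0}\E_K\,W(\omega)V(\omega)=0 \ .
\label{zero}
\end{equation}

\subsection{A nondegenerate bilinear form}
\label{sec32}

Let $\xi_l=\sum_jx_j^l$, $l\ge1$, regarded as independent variables, and
let $\fm$ be the space of polynomials in the $\xi_l$ without constant
term. At $K=0$, the operator $\cL_x$ preserves $\fm$, because every
constant term it produces contains a factor $K$. Hence $\E_Kh$ is
divisible by $K$ for $h\in\fm$. We define
\begin{equation}
B(f,h)=\frac{\partial}{\partial K}\bigg|_{K=0}\E_K\,fh \ ,
\qquad f,h\in\fm \ .
\end{equation}

We first show that Eq.~(\ref{zero}) makes $B$ degenerate. Write
\begin{equation}
\omega_l=\frac{\theta}{l\,y^l}(K+\chi_l) \ ,\qquad
\omega_l^0=\frac{\theta}{l\,y^l}\chi_l \ ,\qquad
\chi_l=\sum_j\left(\Bigl(1+\frac{x_j}{y}\Bigr)^{-l}-1\right) \ .
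\end{equation}
The $\chi_l$ are series in $1/y$ with coefficients in $\fm$. Since $WV$
has neither constant nor linear terms, replacing $\omega$ by $\omega^0$
changes the average in Eq.~(\ref{zero}) only by $O(K^2)$. Therefore
$B(W(\omega^0),V(\omega^0))=0$, where $B$ is extended linearly to series
in $1/y$. Now consider
\begin{equation}
\widetilde\xi_l=\sum_j\left(\frac{x_j}{1+x_j/y}\right)^l
 =y^l\sum_{i=1}^l(-1)^i\binom li\chi_i=\xi_l+O(1/y) \ .
\end{equation}
The $\widetilde\xi_l$ and the $\omega^0_l$ are related by a triangular
linear map which is invertible over the Laurent polynomials in $y$. It
follows that $B(W(\omega^0),h(\widetilde\xi))=0$ for all $h\in\fm$. It
also follows that $W(\omega^0)$ is a nonzero polynomial in the
$\widetilde\xi_l$ and $y^{\pm1}$. Hence
$W(\omega^0)=y^e(f+O(1/y))$ with an integer $e$ and a nonzero $f\in\fm$.
The leading order in $y$ gives $B(f,h)=0$ for all $h\in\fm$.

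We now diagonalize $B$. Let $P_\alpha$ be the monic Jack polynomial with
parameter $1/\theta$ belonging to the partition $\alpha$. Its
coefficients in the $\xi_l$ do not depend on $K$. The generalized Hermite
polynomials are $G_\alpha=e^{-\cL_x}P_\alpha$. For partitions with at
most $K$ parts, they satisfy~\cite{BF}
\begin{equation}
\E_K\,G_\alpha G_{\alpha'}=\delta_{\alpha\alpha'}\,b_\alpha
 \prod_{(i,j)\in\alpha}\bigl(\theta K+j-1-\theta(i-1)\bigr) \ ,
\label{her}
\end{equation}
where $b_\alpha>0$ is independent of $K$ and $(i,j)$ is the box in row
$i$ and column $j$. Both sides are polynomials in $K$, so the relation
holds identically. For nonempty $\alpha$, let $G^0_\alpha$ be $G_\alpha$
with $K=0$ in its coefficients. These polynomials lie in $\fm$, and they
form a basis of it because their leading parts are the $P_\alpha$.
Replacing $G$ by $G^0$ changes the left--hand side of Eq.~(\ref{her}) by
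$O(K^2)$. Thus
\begin{equation}
B(G^0_\alpha,G^0_{\alpha'})=\delta_{\alpha\alpha'}\,\theta\,b_\alpha
 \prod_{(i,j)\in\alpha,\ (i,j)\ne(1,1)}\bigl(j-1-\theta(i-1)\bigr) \ .
\end{equation}
As $B$ is degenerate, one of these factors vanishes. Hence $\theta$ is
rational, and Theorem~\ref{thm2} is proved. \hfill$\Box$

For $\theta=p/q$ in lowest terms, the first vanishing factor belongs to
the box $(q+1,p+1)$. The numbers $p$ and $q$ which appear here are the
numbers of steps in a group of Theorem~\ref{thm1}.

\section{Summary and conclusions}
\label{sec4}

We expressed all correlation functions of Dyson's Brownian motion with
rational $\beta$ and arbitrary source by integrals of dimension
independent of $N$, and we showed that rationality is necessary. The
spherical function in Eq.~(\ref{jpd}) was never evaluated. Its role is
taken by the resolvent equation~(\ref{res}), which holds for all $\beta$.
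Rationality is needed only to combine the charges $1$ and $-\theta$ into
a neutral group.

The construction draws on several earlier ideas. For real energies and
steps of charge $-\theta$ alone, Eq.~(\ref{r}) is the random rational
function which describes the bordering of a matrix, used for general
$\beta$ in Refs.~\onlinecite{FR,FOR3}. It is closely related to the
radial Gelfand--Tzetlin recursion of Guhr and Kohler~\cite{GK1}. In their
orthosymplectic recursion~\cite{GK2}, the Grassmann variables occur only
through squared moduli, whose counterpart here is $\gamma_{-1}$. The two
charges are the two particle species of the deformed Calogero--Moser
systems~\cite{SV}, and neutral groups of $p+q$ excitations are familiar
from the Calogero--Sutherland model~\cite{HA,LPS}. Contours which depend
on the integration variables go back to Sch\"afer and Wegner~\cite{SW}.
Dunkl operators were used for joint moments of Dyson's Brownian motion in
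Ref.~\onlinecite{GXZ}. What we add is that Lemma~\ref{lem1} holds for
arbitrary exponents $\mu_j$. Steps of different charges and times can
therefore follow each other freely, although no supergroup is available
for $\beta\ne1,2,4$.

The results have limits. The integrand in Eq.~(\ref{main}) involves roots
of polynomials, and we have not minimized the number of integrations. For
$\beta=2$, the determinantal formulae are much simpler.
Theorem~\ref{thm2} concerns formulae valid for all sources. It does not
exclude infinite series or formulae for special sources at irrational
$\beta$. We have not treated the chiral ensembles, for which the same
question arises with the root systems of types $B$, $C$ and $D$.

\appendix

\section{Location of the roots and analyticity}
\label{appA}

Let $D(u)$ be the distance of $u$ from $I$, and put
$U_i=\{u:D(u)\le(n+1-i)L\}$. These sets are convex, and they contain $U$
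for $i\le n$. We allow complex values of the $g$'s and assume
$D(y_i)>H_\ell$ for all $i\le\ell$.

We claim that, for every choice of orderings, all points of the list lie
outside $U_i$ after step $i$. Suppose they lie outside $U_{i-1}$ before
that step. For $u\in U_i$, we then have $|z_j-u|\ge L$ and
$|y_i-u|>H_\ell-nL\ge2\delta_i$. Hence
\begin{equation}
|r_i(u)-(y_i-u)|\le\delta_i<\tfrac12|y_i-u| \ ,\qquad u\in U_i \ .
\label{small}
\end{equation}
The polynomial $r_i(u)\prod_j(z_j-u)$ thus has no zero in $U_i$, which
proves the claim.

On $U_i$, we define $(r_i(u)/y_i)^m$ as the product of the principal
powers $(1-u/y_i)^m$ and $(r_i(u)/(y_i-u))^m$. The first base avoids
$(-\infty,0]$, since $y_i$ does not lie on the segment from $0$ to $u$.
The second avoids it by Eq.~(\ref{small}).

The individual roots may have branch points, but the average over the
orderings removes them. To see this, let $A_i$ be the averaged product of
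the factors in Eq.~(\ref{Phi}) with index greater than $i$. We regard it
as a function of the ordered list after step $i$, of the later energies
and $g$'s, and of $\lambda$. Clearly $A_\ell=1$. Suppose $A_i$ is
holomorphic for lists outside $U_i$. Its symmetrization in the new roots
of step $i$ is then a holomorphic function of their elementary symmetric
functions. By Eq.~(\ref{r}), these are polynomials in $y_i$, $g_i$ and
the previous points. Multiplying by the factor with index $i$, we find
that $A_{i-1}$ is holomorphic for lists outside $U_{i-1}$. By descending
induction, $\Phi_\ell=A_0$ is holomorphic.

Finally, let all $|y_i|\ge2H_\ell+2|I|$. Then $|r_i(u)/y_i|$ lies between
$1/4$ and $9/4$ on $U$. Thus $\Phi_\ell$ is bounded by a constant which
depends only on $n$, $N$ and $\theta$. It extends holomorphically to
$y_i=\infty$, and Cauchy's estimate gives Eq.~(\ref{cau}).

\section{The limit of large $N$}
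\label{appB}

We prove Theorem~\ref{thm3}. Let $Z_N(\eta)$ be the function~(\ref{Z})
for the test functions $f_i(x-\theta v\tau_i)$, averaged over the source.

{\it Removal of the drift.} We substitute $x_i\to x_i+\theta v\tau_i$ and
$g_\ell\to g_\ell+vm_\ell\sigma_\ell$. Since
$m_\ell\sigma_\ell^2=-\theta t_\ell$, all $r_\ell$ keep their form. By
Appendix~\ref{appA}, the contour integral is an entire function of
exponential type in the $g$'s, so the Gaussian integrals may be shifted.
The constant factor produced by the shift is one, because
$\sum_\ell m_\ell^2\sigma_\ell^2=-\theta\sum_\ell m_\ell t_\ell=0$. Let
the support of $\rho$ lie in $[-b,b]$, and take $I=[-bN,bN]$. We move the
contours to the curve ${\mathcal C}_N=\{x:D(x)=h\}$ with $h=H_n+2$.
Averaging over the independent levels $s_a$, we obtain
\begin{equation}
Z_N(\eta)=\left\langle e^{-v\sum_\ell m_\ell\sigma_\ell g_\ell}
 \int_{{\mathcal C}_N^k}\prod_{i=1}^k\frac{f_i(x_i)\,dx_i}{2\pi i}\
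 \overline{\left(1+\frac{Y_N}{N}\right)^N}\right\rangle \ ,
\qquad Y_N=\int_I(R(u)-1)\,\rho(u/N)\,du \ .
\label{ZN}
\end{equation}

{\it A uniform bound.} Write
$r_\ell(u)/(x_{i(\ell)}-u)=1+e_\ell(u)$. For $u\in I$ and $|\eta_i|\le1$,
Eq.~(\ref{small}) gives
\begin{equation}
|e_\ell(u)|\le\frac{1+\delta_\ell}{|x_{i(\ell)}-u|}
 \le\frac{h}{2|x_{i(\ell)}-u|}\le\frac12 \ ,
\qquad
R-1=\sum_\ell m_\ell e_\ell+O\Bigl(\sum_\ell|e_\ell|^2\Bigr) \ .
\label{e}
\end{equation}
For any $z\notin I$, we have $\int_I|z-u|^{-2}du\le\pi/D(z)$. The
quadratic terms therefore contribute $O(h)$ to $Y_N$. In the linear
terms, the Cauchy--Schwarz inequality and $D(z_j)\ge L$ yield
\begin{equation}
\int_I\frac{|c_\ell w_{\ell j}|\,du}{|z_j-u|\,|x_{i(\ell)}-u|}
 \le\frac{\pi|c_\ell w_{\ell j}|}{L} \ .
\end{equation}
The rest of the linear terms is $\sum_i\Delta_i/(x_i-u)$, where
$\Delta_i=\eta_i+\sum_{\ell:\,i(\ell)=i}m_\ell\sigma_\ell g_\ell=O(h)$.
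It leads to the integrals
\begin{equation}
\int\frac{\rho(u/N)\,du}{x-u}
 =\int\frac{\rho(\varepsilon)\,d\varepsilon}{x/N-\varepsilon} \ .
\label{hil}
\end{equation}
Since $\rho$ is H\"older continuous with compact support, they are
uniformly bounded. For fixed $x$ with $\pm{\rm Im}\,x>0$, they converge
to $v\mp i\pi\rho(0)$. Altogether $|Y_N|\le C_1h$, where $C_1$ depends
neither on $N$ nor on $L$.

Moreover, $\int_{{\mathcal C}_N}|f_i(x)|\,|dx|\le C(1+h)e^{\kappa h}$.
The expression inside the bracket in Eq.~(\ref{ZN}) is thus bounded by
$Ce^{C_2h}$, even with absolute values under the contour integrals. The
constant $C_2$ is again independent of $N$ and $L$. By
Eqs.~(\ref{gam}) and~(\ref{H}), this majorant is integrable once
$L\ge4C_2\max_\ell|c_\ell|$.

{\it Passage to the limit.} Fix the $g$'s and $w$'s. The two semicircles
of ${\mathcal C}_N$ have fixed length and move to infinity, so their
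contribution vanishes by the decay of the $f_i$. For fixed $x_i$ on the
horizontal parts, $R(u)-1-\sum_i\Delta_i/(x_i-u)$ is bounded on the real
axis and is $O(u^{-2})$. Using Eq.~(\ref{hil}) and
${\rm PV}\!\int du/(x-u)=\mp i\pi$, we find
\begin{equation}
Y_N\longrightarrow\rho(0)\,{\rm PV}\!\int_{-\infty}^\infty(R(u)-1)\,du
 +v\sum_\ell m_\ell\sigma_\ell g_\ell+v\sum_i\eta_i \ .
\end{equation}
The second term cancels the prefactor in Eq.~(\ref{ZN}). By dominated
convergence, $Z_N(\eta)$ tends to $\exp(v\sum_i\eta_i)$ times the bracket
in Eq.~(\ref{cross}). The convergence is bounded on the polydisc
$|\eta_i|\le1$, so the derivatives at $\eta=0$ converge as well. By
Eq.~(\ref{Z}), $Z_N$ vanishes whenever one of the $\eta_i$ does, and the
same is true of its limit. The factor $\exp(v\sum_i\eta_i)$ therefore
does not change the coefficient of $\eta_1\cdots\eta_k$. This proves
Eq.~(\ref{cross}).

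\begin{thebibliography}{40}

\bibitem{DYS}  F.J. Dyson, J. Math. Phys. {\bf 3}, 1191 (1962)
\bibitem{BF}   T.H. Baker and P.J. Forrester,
               Commun. Math. Phys. {\bf 188}, 175 (1997)
\bibitem{ROS}  M. R\"osler, Commun. Math. Phys. {\bf 192}, 519 (1998)
\bibitem{GK1}  T. Guhr and H. Kohler, J. Math. Phys. {\bf 43}, 2707 (2002)
\bibitem{HC}   Harish-Chandra, Am. J. Math. {\bf 79}, 87 (1957)
\bibitem{IZ}   C. Itzykson and J.B. Zuber,
               J. Math. Phys. {\bf 21}, 411 (1980)
\bibitem{GUH}  T. Guhr, Ann. Phys. (N.Y.) {\bf 250}, 145 (1996)
\bibitem{BH}   E. Br\'ezin and S. Hikami,
               Nucl. Phys. {\bf B479}, 697 (1996);
               Phys. Rev. {\bf E56}, 264 (1997)
\bibitem{JOH}  K. Johansson, Commun. Math. Phys. {\bf 215}, 683 (2001)
\bibitem{KS}   H. Kunz and B. Shapiro, Phys. Rev. {\bf E58}, 400 (1998);
               {\tt cond-mat/9802263}
\bibitem{KT}   M. Katori and H. Tanemura,
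               Commun. Math. Phys. {\bf 293}, 469 (2010)
\bibitem{AL}   T. Assiotis and F. Li, {\tt arXiv:2609.26386}
\bibitem{GK}   T. Guhr and H. Kohler,
               Derivation of the Supersymmetric Harish--Chandra Integral
               for ${\rm UOSp}(k_1/2k_2)$, {\tt math-ph/0212060}
\bibitem{GK2}  T. Guhr and H. Kohler, J. Math. Phys. {\bf 43}, 2741 (2002);
               {\tt math-ph/0012047}
\bibitem{BH2}  E. Br\'ezin and S. Hikami, {\tt arXiv:1502.01416}
\bibitem{DES}  P. Desrosiers, Nucl. Phys. {\bf B817}, 224 (2009);
               {\tt arXiv:0801.3438}
\bibitem{EFE}  K.B. Efetov, Adv. Phys. {\bf 32}, 53 (1983)
\bibitem{DK}   N. Datta and H. Kunz, {\tt cond-mat/0006488}
\bibitem{DL1}  P. Desrosiers and D.-Z. Liu, {\tt arXiv:1306.4058}
\bibitem{DL2}  P. Desrosiers and D.-Z. Liu,
               Random Matrices Theory Appl. {\bf 4}, 1550007 (2015)
\bibitem{FOR}  P.J. Forrester, Log--Gases and Random Matrices,
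               Princeton: Princeton University Press, 2010
\bibitem{HA}   Z.N.C. Ha, Phys. Rev. Lett. {\bf 73}, 1574 (1994)
\bibitem{LPS}  F. Lesage, V. Pasquier and D. Serban,
               Nucl. Phys. {\bf B435}, 585 (1995)
\bibitem{FOR2} P.J. Forrester, {\tt arXiv:2501.07144}
\bibitem{CL}   E. C\'epa and D. L\'epingle,
               Probab. Theory Relat. Fields {\bf 107}, 429 (1997)
\bibitem{DUN}  C.F. Dunkl, Trans. Am. Math. Soc. {\bf 311}, 167 (1989)
\bibitem{RP}   N. Rosenzweig and C.E. Porter,
               Phys. Rev. {\bf 120}, 1698 (1960)
\bibitem{FR}   P.J. Forrester and E.M. Rains,
               Probab. Theory Relat. Fields {\bf 131}, 1 (2005)
\bibitem{FOR3} P.J. Forrester, {\tt arXiv:1203.5838}
\bibitem{SV}   A.N. Sergeev and A.P. Veselov,
               Commun. Math. Phys. {\bf 245}, 249 (2004)
\bibitem{SW}   L. Sch\"afer and F. Wegner, Z. Phys. {\bf B38}, 113 (1980)
\bibitem{GXZ}  V. Gorin, J. Xu and L. Zhang, {\tt arXiv:2411.10829}

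\end{thebibliography}
\end{document}
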